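# Existence result for the stationary k–ε model of turbulence in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary Navier–Stokes equations coupled with the standard $k$–$\varepsilon$ model in a bounded three-dimensional domain. The eddy viscosity is not truncated, and the constants may be those of Launder and Spalding. For any smooth force and any smooth positive boundary values of $k$ and $\varepsilon$, we construct a solution in the sense of distributions, with no defect measure. Outside a relatively closed set of zero capacity, this solution is smooth and $k,\varepsilon$ are strictly positive. The proof combines a fixed-point argument with a pointwise bound for the eddy viscosity and a weighted energy estimate.

**Key words.** Existence result, $k$–$\varepsilon$ model, unbounded eddy viscosity, Muckenhoupt weights, partial regularity.

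**AMS Subject Classification:** 35J57, 35Q35, 35B65, 76D03, 76F60.

## 1. Introduction

Turbulent flows in engineering are commonly computed as steady states of the $k$–$\varepsilon$ model of Jones, Launder and Spalding (see [JoL72, LaS74]). The unknowns are the mean *velocity* $u$, the *pressure* $p$, the *turbulent kinetic energy* $k$ and its *dissipation rate* $\varepsilon$. With the *strain rate* $\mathrm e(u):=\frac12(\nabla u+\nabla u^{\mathsf T})$ and the *eddy viscosity* $\nu_T:=C_\mu k^2/\varepsilon$, the equations read

$$u\cdot\nabla u-\operatorname{div}\big(2(\nu+\nu_T)\mathrm e(u)\big)+\nabla p=f,\qquad \operatorname{div}u=0,\tag{1.1a}$$

$$u\cdot\nabla k-\operatorname{div}\big((\nu+\tfrac{\nu_T}{\sigma_k})\nabla k\big)=2\nu_T|\mathrm e(u)|^2-\varepsilon,\tag{1.1b}$$

$$u\cdot\nabla\varepsilon-\operatorname{div}\big((\nu+\tfrac{\nu_T}{\sigma_\varepsilon})\nabla\varepsilon\big)=2C_1C_\mu k|\mathrm e(u)|^2-C_2\frac{\varepsilon^2}{k}.\tag{1.1c}$$

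Here $\nu>0$ is the molecular viscosity and $C_\mu,C_1,C_2,\sigma_k,\sigma_\varepsilon$ are empirical constants.

A large-data existence theory is available for simpler closures. For one-equation models, in which $\nu_T$ is a function of $k$, see [Lew97, LeL07, ChL14]. For Kolmogorov's two-equation model, whose second scalar has no production term and obeys a maximum principle, see [MiN15, BuM19]. The works closest to (1.1) are [LeM93, MoP94, GoO00], which obtain existence for modified systems based on the variables $k/\varepsilon$ and $\varepsilon^2/k^3$. For time-dependent $k$–$\varepsilon$ systems, smooth solutions have been constructed for short times [Mat08, YuQ15] and near an equilibrium [BiG12]. To our knowledge, the solvability of the unmodified system (1.1) for large data was open.

We prove that the Dirichlet problem for (1.1) has a weak solution for data of any size. This solution is classical, with $k,\varepsilon>0$, outside a set of Hausdorff dimension at most one (Theorem 7.3). Three observations are used.

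First, $k^{7/5}/\varepsilon$ is bounded, although the two diffusivities differ. Here we use quotient functionals of the kind introduced for activator–inhibitor systems in [MaT87]. Second, $\nu_T^{8/3}$ is a subsolution of the ordinary Poisson equation, which limits the number of scales on which the viscosity can oscillate. Third, the two scalar equations together yield an $H^{-1}$ bound for the production where $\nu_T$ is not small. We transfer this information to $|\nabla u|^2$ by taking a potential as a Muckenhoupt weight, an idea found in [MaV95].

Section 2 explains why the energy balance does not control the system and gives examples of admissible constants. Section 3 contains the assumptions, a truncated problem and its reformulation in logarithmic variables. The eddy viscosity is estimated in Section 4, and regularity and positivity are studied in Section 5. These results allow us to solve the truncated problem in Section 6. Finally, in Section 7, a global weighted estimate lets us remove the truncation.

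## 2. Turbulence model

After Reynolds averaging, the deviatoric part of the Reynolds stress is modelled by $2\nu_T\mathrm e(u)$ and its spherical part is included in $p$. If $u$ vanishes on the boundary of the domain $\Omega$, the mean flow satisfies the energy balance

$$\int_\Omega 2(\nu+\nu_T)|\mathrm e(u)|^2\,dx=\int_\Omega f\cdot u\,dx.$$

Thus the *production* $2\nu_T|\mathrm e(u)|^2$ is integrable. It plays in (1.1b) the role of the dissipative source in a heat equation.

Equation (1.1c) is obtained by multiplying the source and the sink of (1.1b) by $C_1\omega$ and $C_2\omega$, where $\omega:=\varepsilon/k$ is the *turbulent frequency*. No balance law lies behind this equation. The energy gives no bound for its source $k|\mathrm e(u)|^2$, and it does not keep the denominators $k$ and $\varepsilon$ away from zero.

These difficulties will be overcome under the condition

$$1\le\frac{\sigma_\varepsilon}{\sigma_k}<\frac75<C_1,\qquad C_2>1.\tag{2.1}$$

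It holds for the standard constants of [LaS74],

$$C_\mu=0.09,\quad C_1=1.44,\quad C_2=1.92,\quad \sigma_k=1,\quad\sigma_\varepsilon=1.3,$$

and also for the earlier choice $C_1=1.55$, $C_2=2$ of [JoL72].

## 3. Mathematical formulation

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain with outward normal $\mathrm n$, and let $d(x):=\operatorname{dist}(x,\partial\Omega)$. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $\langle v\rangle_B$ for the mean of $v$ over $B$. Integrals with no indicated domain are taken over $\Omega$.

Throughout, $\nu,C_\mu,\sigma_k>0$, condition (2.1) holds, and

$$f,\ k_b,\ \varepsilon_b\in C^\infty(\overline\Omega),\qquad k_b>0,\quad\varepsilon_b>0\ \text{ on }\overline\Omega.\tag{3.1}$$

We fix an upper bound $K_0\ge1$ of $k_b$ and $\varepsilon_b$. The boundary conditions are

$$u=0,\quad k=k_b,\quad\varepsilon=\varepsilon_b\quad\text{on }\partial\Omega.\tag{3.2}$$

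A *weak solution* is a quadruple $u,k\in H^1(\Omega)$, $\varepsilon\in W^{1,1}(\Omega)$, $p\in L^1(\Omega)$ with the following properties: $k,\varepsilon>0$ almost everywhere, all fluxes and sources in (1.1) are locally integrable, (1.1) holds in the sense of distributions, and (3.2) holds in the sense of traces.

For $n\ge1$, choose $\eta_n\in C_c^\infty(\Omega;[0,1])$ equal to $1$ where $d\ge1/n$. We set

$$\mu:=\nu+\nu_T,\quad a_1:=\nu+\frac{\nu_T}{\sigma_k},\quad a_2:=\nu+\frac{\nu_T}{\sigma_\varepsilon},\quad b:=\nu+\eta_n\nu_T,$$

$$P:=2\eta_n\nu_T|\mathrm e(u)|^2,\qquad \tilde P:=\frac{P}{1+P/n}\le\min(P,n).$$

Note that $a_2\le a_1$ and that both are comparable to $\mu$. For $\tau\in[0,1]$, the truncated problem $(\mathrm P_{n,\tau})$ is

$$-\operatorname{div}(2b\,\mathrm e(u))+\nabla p=\tau(f-u\cdot\nabla u),\qquad\operatorname{div}u=0,\tag{3.3a}$$

$$u\cdot\nabla k-\operatorname{div}(a_1\nabla k)=\tau(\tilde P-\omega k),\tag{3.3b}$$

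$$u\cdot\nabla\varepsilon-\operatorname{div}(a_2\nabla\varepsilon)=\tau(C_1\omega P-C_2\omega\varepsilon),\tag{3.3c}$$

with $u=0$, $k=k_b^\tau$ and $\varepsilon=\varepsilon_b^\tau$ on $\partial\Omega$. Its solutions are always understood to be smooth on $\overline\Omega$, with $k,\varepsilon>0$.

We now pass to logarithmic variables. Let $X:=\nabla\log k$ and $Y:=\nabla\log\varepsilon$. Dividing (3.3b) by $k$ and (3.3c) by $\varepsilon$, we find

$$\begin{aligned}u\cdot X-\operatorname{div}(a_1X)-a_1|X|^2&=\tau(\tilde P/k-\omega),\\ u\cdot Y-\operatorname{div}(a_2Y)-a_2|Y|^2&=\tau(C_1P/k-C_2\omega).\end{aligned}\tag{3.4}$$

We have $\nabla\log a_i=t_i(2X-Y)$, where $t_i:=1-\nu/a_i\in[0,1]$. With $\sigma:=\sigma_\varepsilon/\sigma_k$, maximizing over $\nu_T$ gives

$$0\le\delta:=t_1-t_2\le\frac{\sqrt\sigma-1}{\sqrt\sigma+1}<\frac1{10}.$$

For $m\in(0,2]$, let $z_m:=\log(k^m/\varepsilon)$ and $Z:=\nabla z_m=mX-Y$, so that $2X-Y=(2-m)X+Z$. We divide the equations (3.4) by $a_1$ and $a_2$, respectively, and combine them to get

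$$\Delta z_m=Q_m+u\cdot\Big(\frac{mX}{a_1}-\frac Y{a_2}\Big)+\frac\tau k\Big(\frac{C_1P}{a_2}-\frac{m\tilde P}{a_1}\Big)-\tau\omega\Big(\frac{C_2}{a_2}-\frac m{a_1}\Big),\tag{3.5}$$

where

$$\begin{aligned}Q_m&:=|Y|^2-m|X|^2-(2X-Y)\cdot(mt_1X-t_2Y)\\&=m\big(m-1-(2-m)\delta\big)|X|^2-\big(2m+m\delta+(2-m)t_2\big)X\cdot Z+(1-t_2)|Z|^2.\end{aligned}$$

The strategy is to use (3.5) with three exponents. The choice $m=7/5$ controls the size of $\nu_T$ and the source of (1.1c). The choice $m=2$ controls the oscillation of $\nu_T$. Exponents $m<1$ give the positivity of $k$.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend on the data but not on $n$, $\tau$ or the solution.

## 4. A priori estimates for the eddy viscosity

In this section and the next, $(u,p,k,\varepsilon)$ solves $(\mathrm P_{n,\tau})$. We write

$$\mathcal P:=\int k|\nabla u|^2.$$

**Lemma 4.1 (Energy estimates).** *We have $\|u\|_{H^1}+\|P\|_1\le C$, and $\|k\|_s\le C_s$ for every $s<3$. Moreover, for all $M>0$,*

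$$\int_{\{K_0<\varepsilon<K_0+M\}}a_2|\nabla\varepsilon|^2\le CM\mathcal P,\qquad\|\varepsilon\|_1\le C(1+\mathcal P).\tag{4.1}$$

*Proof.* The first bound follows by testing (3.3a) with $u$. Next we recall from [BoG89, BBG95] that, for $0\le v\in H^1_0(\Omega)$,

$$\int_{\{v<M\}}|\nabla v|^2\le AM\ \text{ for all }M>0\quad\Longrightarrow\quad\|v\|_{W^{1,q}}\le C_qA\ \text{ for all }q<\tfrac32.\tag{4.2}$$

We test (3.3b) with $\min((k-K_0)_+,M)$ and (3.3c) with $\min((\varepsilon-K_0)_+,M)$. The convective terms vanish, the sinks have a good sign, and $\omega P\le2C_\mu k|\nabla u|^2$. The claims follow from (4.2) and Sobolev's inequality. $\square$

From now on, $z:=z_{7/5}$ and $W:=k^{3/2}\nu_T^2$. Observe that

$$\nu_T=C_\mu k^{3/5}e^z,\qquad\omega=k^{2/5}e^{-z}.$$

**Lemma 4.2.** *Each of the weights $V=e^{7z}$, $V=W$ and $V=W^2$ satisfies*

$$cV\Big(|X|^2+|Y|^2+\frac{\tau P}{k\mu}\Big)\le\operatorname{div}(V\nabla z)+CV(|u|^2+\omega).\tag{4.3}$$

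*Proof.* These weights are constant multiples of $k^\alpha e^{Nz}$, with $(\alpha,N)=(0,7)$, $(2.7,2)$ and $(5.4,4)$. Hence

$$\operatorname{div}(V\nabla z)=V(\Delta z+\alpha X\cdot Z+N|Z|^2).$$

We have $Q_{7/5}\ge0.476|X|^2-B\,X\cdot Z$, where $2.8\le B\le3.54$. In the three cases, $(\alpha-B)^2$ is at most $12.6$, $0.8$ and $6.8$, while $4\cdot0.476\,N$ is at least $13.3$, $3.8$ and $7.6$. Thus $Q_{7/5}+\alpha X\cdot Z+N|Z|^2$ is uniformly positive definite, and it absorbs the convective term of (3.5) up to $C|u|^2$. Finally,

$$\frac{C_1P}{a_2}-\frac{7\tilde P}{5a_1}\ge\Big(C_1-\frac75\Big)\frac P{a_1}.\qquad\square$$

**Proposition 4.3 (Pointwise bound).** *We have $\varepsilon\ge ck^{7/5}$ in $\Omega$. Equivalently, $\nu_T\le Ck^{3/5}$.*

*Proof.* Let $m=7/5$. Let $z_0$ be an upper bound for $z$ on $\partial\Omega$, independent of $\tau$, and put

$$\zeta:=(z-z_0)_+,\qquad\psi:=e^{4\zeta}-1,\qquad\phi:=e^{5\zeta}\min(\zeta,1)^2.$$

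We regard $\psi$ and $\phi$ as functions of $z$.

On the one hand, we insert (3.5) into $\int\operatorname{div}(a_2\psi\nabla z)=0$. The derivative of $a_2$ cancels the terms of $Q_m$ that carry the factor $t_2$. Since $\psi'\ge4\psi$, the quadratic form that multiplies $a_2\psi$ is at least

$$0.476|X|^2-2.94|X||Z|+5|Z|^2,$$

which is positive definite. Therefore

$$\int a_2\psi(|X|^2+|Z|^2)\le C\int\psi(|u|^2+\omega).\tag{4.4}$$

On the other hand, (3.4) gives

$$u\cdot\nabla z-\operatorname{div}(ma_1X-a_2Y)+a_2|Y|^2-ma_1|X|^2\le C_2\omega.$$

We test this inequality with $\phi$. The convective term now vanishes. On $\{\zeta>1\}$ we have $\phi'=5\phi$, and the integrand on the left is

$$a_2\phi\big(\varrho|X|^2-5\varrho\,X\cdot Z+6|Z|^2\big),\qquad\varrho:=m\Big(m-\frac{a_1}{a_2}\Big).$$

This form is uniformly positive definite because $0<m(m-\sigma)\le\varrho\le0.56<24/25$. On $\{0<\zeta<1\}$ we have $\phi+\phi'\le C\psi$, so this region is controlled by (4.4). We obtain

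$$\int_{\{\zeta>1\}}e^{5\zeta}|\nabla\zeta|^2\le C\int g\,e^{4\zeta},\qquad g:=|u|^2+k^{2/5},$$

and $\|g\|_3\le C$ by Lemma 4.1. For $H:=(e^{5\zeta/2}-e^{5/2})_+$, Sobolev's inequality gives $\|H\|_6^2\le C(1+\|H\|_6^{8/5})$. Hence $\|e^\zeta\|_{15}\le C$.

In particular, $F:=e^{7z}$ is bounded in $L^2(\Omega)$. By (4.3), $-\Delta F\le Cg(1+F)$. Comparison with the Poisson problem yields

$$\|F\|_\infty\le C+C\|g(1+F)\|_2\le C(1+\|F\|_6)\le C(1+\|F\|_\infty^{2/3}).$$

Thus $z\le C$. $\square$

We set $\Phi:=\nu_T^{8/3}$. Since $\Phi\le Ck^{8/5}$, it is bounded in $L^1(\Omega)$.

**Lemma 4.4 (Mean value inequality).** *For concentric balls $B_r\subset B_R\subset\Omega$,*

$$\langle\Phi\rangle_{B_r}+c\int_r^R\!\!\int_{B_{\rho/2}}|\nabla\Phi^{1/2}|^2\,\frac{d\rho}{\rho^2}\le\langle\Phi\rangle_{B_R}+C\int_r^R\!\!\int_{B_\rho}\tilde P\,\frac{d\rho}{\rho^2}+C.\tag{4.5}$$

*Proof.* Take $m=2$. Then $\Delta\Phi=\frac83\Phi(\Delta z_2+\frac83|Z|^2)$, and

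$$Q_2+\tfrac83|Z|^2\ge2|X|^2-4.2|X||Z|+\tfrac83|Z|^2$$

is positive definite. Proposition 4.3 gives $\Phi/(k\mu)\le\nu_T^{5/3}/k\le C$ and

$$\Phi\Big(\frac{|u|^2}{\mu^2}+\frac\omega\mu\Big)\le Cg_1,\qquad g_1:=k^{2/5}(|u|^2+k).$$

By Lemma 4.1, $\|g_1\|_2\le C$. It follows from (3.5) that

$$\Delta\Phi\ge c|\nabla\Phi^{1/2}|^2-C(\tilde P+g_1).$$

We insert this into the identity

$$\frac d{d\rho}\langle\Phi\rangle_{B_\rho(x)}=\frac1{2\rho}\big\langle(\rho^2-|\cdot-x|^2)\Delta\Phi\big\rangle_{B_\rho(x)}$$

and integrate in $\rho$, using $\int_{B_\rho}g_1\le C\rho^{3/2}$. $\square$

## 5. Regularity and positivity results

For $B_r(x)\subset\Omega$, we define the scaled energy

$$E(x,r):=r+\frac1r\int_{B_r(x)}\big(|\nabla u|^2+b|\mathrm e(u)|^2\big).$$

We first show that it decays on every scale where the viscosity is nearly constant.

**Lemma 5.1.** *For every $K>0$ there exist $\lambda\in(0,\frac1{16})$ and $\kappa>0$ with the following property. Assume that $r\le\kappa$, that $\langle b^{8/3}\rangle_{B_r(x)}\le K$, and that $\langle|b-\bar b|\rangle_{B_{r/4}(x)}\le\kappa$ for some constant $\bar b$. Then $E(x,\lambda r)\le\frac12E(x,r)$.*

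*Proof.* The number $\lambda=\lambda(K)$ is chosen at the end. Suppose that there are counterexamples with $\kappa=\kappa_j\to0$. Rescale them to $B_1$, subtract the mean of the velocity and divide it by $E(x_j,r_j)^{1/2}$. We obtain solenoidal fields $v_j$ such that

$$-\operatorname{div}(2b_j\mathrm e(v_j))+\nabla p_j=h_j,\qquad\int_{B_1}\big(|\nabla v_j|^2+b_j|\mathrm e(v_j)|^2\big)\le1.$$

Since $\|u\|_6\le C$, we have $\|h_j\|_{L^{3/2}(B_1)}\le Cr_j^{1/2}$. By Hölder's inequality, $b_j\mathrm e(v_j)$ is bounded in $L^{16/11}(B_1)$. The same is then true of $p_j$, normalized to have zero mean.

Along a subsequence, $b_j$ converges in $L^2(B_{1/4})$ to a constant $\bar b\in[\nu,C_K]$. Moreover, $p_j$ converges weakly in $L^{16/11}$, and $v_j\to v$ weakly in $H^1$ and strongly in $L^{16/5}$. The limit solves the homogeneous Stokes system in $B_{1/4}$, so $|\nabla v|\le C$ in $B_{1/8}$.

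For $\varphi\in C_c^\infty(B_{1/4})$, we may pass to the limit in

$$\int_{B_1}2b_j|\mathrm e(v_j)|^2\varphi=\int_{B_1}\Big(h_j\cdot v_j\,\varphi-(2b_j\mathrm e(v_j)-p_jI)v_j\cdot\nabla\varphi\Big).$$

The limit equals $\int_{B_1}2\bar b|\mathrm e(v)|^2\varphi$. Hence $\sqrt{b_j}\,\mathrm e(v_j)$ converges strongly in $L^2(B_{1/8})$. Since $b_j\ge\nu$, so does $\mathrm e(v_j)$, and by Korn's inequality so does $\nabla v_j$. Thus

$$\limsup_j\frac{E(x_j,\lambda r_j)}{E(x_j,r_j)}\le C_K\lambda^2+\lambda.$$

This is a contradiction if $\lambda$ is chosen so that the right-hand side is less than $\frac12$. $\square$

**Proposition 5.2 (Decay of the scaled energy).**

(i) *For every $L>0$ there exist $\kappa_*,\beta,M>0$ such that the following holds. If $\eta_n=1$ on $B_R(x)$, $\langle\Phi\rangle_{B_R(x)}\le L$ and $E(x,R)\le\kappa_*$, then $E(x,r)\le M(r/R)^\beta$ for all $r\le R$.*

(ii) *For every $n$ and every ball $B\Subset\Omega$ there exist $M,\beta>0$, independent of $\tau$ and of the solution, such that $E(x,r)\le Mr^\beta$ whenever $B_r(x)\subset B$.*

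*Proof.* For $\lambda\le\frac12$, let

$$r_i:=\lambda^iR,\qquad A_i:=\frac1{r_i}\int_{B_{r_i/4}}|\nabla\Phi^{1/2}|^2,\qquad J_l:=\int_{r_{l+1}}^R\int_{B_\rho}\tilde P\,\frac{d\rho}{\rho^2}.$$

By (4.5), with $C$ independent of $\lambda$,

$$\max_{i\le l}\langle\Phi\rangle_{B_{r_i}}+\sum_{i\le l}A_i\le C\big(1+\langle\Phi\rangle_{B_R}+J_l\big).\tag{5.1}$$

Since $\nu_T=(\Phi^{1/2})^{3/4}$, Poincaré's inequality bounds the mean oscillation of $\nu_T$ on $B_{r_i/4}$ by $CA_i^{3/8}$.

(i) As long as $J_l\le2$, (5.1) gives $\langle b^{8/3}\rangle_{B_{r_i}}\le K$ for $i\le l$, where $K$ depends only on $L$. Take $\lambda$ and $\kappa$ from Lemma 5.1, and let $\kappa_*\le\kappa$, so that $R\le\kappa$. By (5.1), the lemma applies at all radii $r_i$, $i\le l$, with at most $N_0=N_0(L)$ exceptions. At an exceptional radius we use $E(x,\lambda r)\le\lambda^{-1}E(x,r)$. Hence

$$E(x,r_i)\le(2/\lambda)^{N_0}2^{-i}E(x,R)\qquad\text{for }i\le l+1.\tag{5.2}$$

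Moreover, $J_{l}\le2\lambda^{-1}\sum_{i\le l}E(x,r_i)$ for every $l$. If $\kappa_*\le(\lambda/2)^{N_0+1}$, then $J_0\le2$, and (5.2) shows that $J_l\le2$ implies $J_{l+1}\le2$. By induction, (5.2) holds for all $i$.

(ii) Now $J_l\le Cn$ for all $l$, so (5.1) needs no smallness assumption. The factor $\eta_n$ adds at most $C_{n,B}\,r_i$ to the mean oscillation of $b$. Thus the number of exceptional radii is bounded in terms of $n$ and $B$, and (5.2) follows again. $\square$

We will use the De Giorgi–Moser estimates in the following form (see [MaZ97, Chapters 3 and 4]). In a ball $B$, assume that $\nu\le a\le M$, $\|u\|_{L^6(B)}\le M$, and $\int_{B_r}|g|\le Gr^{1+\beta}$ for all balls $B_r\subset B$. If $v\ge0$ satisfies

$$u\cdot\nabla v-\operatorname{div}(a\nabla v)\le g,\tag{5.3}$$

then $v\le C(\|v\|_{L^1(B)}+G)$ on smaller concentric balls. If equality holds in (5.3), a Hölder norm of $v$ obeys the same bound.

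**Lemma 5.3.** *Let $B_R\Subset\Omega$. Assume that $\|\varepsilon\|_1\le M$, that $|\nabla\eta_n|\le M$ on $B_R$, and that $E(x,r)\le Mr^\beta$ whenever $B_r(x)\subset B_R$. Then $u$, $\nabla u$ and $k$ are bounded in $C^\gamma(B_{R/2})$. The exponent $\gamma>0$ and the bound depend only on $M$, $\beta$, $R$ and the data.*

*Proof.* We shrink the ball a finite number of times. Letting $r\to0$ in (4.5) shows that $\nu_T$ is bounded. The estimates for (5.3) then give, in this order, a bound for $k$, a bound for $\varepsilon$, and a bound for $k$ in some $C^\gamma$.

Let $s:=k(x)$ and $\rho:=|x-x'|$. On a ball of radius $cs^{1/\gamma}$ about $x$ we have $k\ge s/2$, $\varepsilon\ge cs^{7/5}$ and $\varepsilon^2/k\le C/s$. We apply the rescaled Hölder estimate to (3.3c) on this ball. After decreasing $\gamma$ if necessary, we get

$$|\nu_T(x)-\nu_T(x')|\le Cs^{-N}\rho^\gamma$$

for some fixed $N$. For $x'$ outside half of this ball, the inequality follows from the boundedness of $\nu_T$. By Proposition 4.3, the same difference is also at most $C(s+\rho^\gamma)^{3/5}$. Using the first bound when $s^{2N}\ge\rho^\gamma$ and the second otherwise, we obtain a Hölder bound for $\nu_T$.

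Finally, $u$ is Hölder continuous by Morrey's lemma. The Schauder estimate for the Stokes system with Hölder continuous viscosity [GiM82] gives the bound for $\nabla u$. $\square$

The next lemma shows that the sink in (3.3b) is at most of order $k\log(1/k)$. Such an absorption is compatible with the strong maximum principle, as in [Vaz84].

**Lemma 5.4.** *Let $\chi\in C^2(\overline\Omega;[0,1])$ and $M\ge1$. Assume that $|u|+|\nabla u|+k\le M$ on $\{\chi>0\}$. Set $\ell:=\log(e^4M/k)$ and $v:=\log\ell$. Then, on $\{\chi>0\}$,*

$$u\cdot\nabla v-\operatorname{div}(a_1\nabla v)+a_1|\nabla v|^2\le C\chi^{-2},\tag{5.4}$$

*where $C$ also depends on $M$ and $\chi$.*

*Proof.* Let $s\in(0,\frac12]$ and $m=1-s$. Consider a point where $\chi^2\omega k^s=\chi^2e^{-z_m}$ attains a positive maximum. If it lies on $\partial\Omega$, the maximum is bounded by the data. Otherwise, at this point,

$$Z=2\nabla\chi/\chi,\qquad\Delta z_m\ge-C\chi^{-2}.$$

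We also have

$$Q_m\le-\tfrac s2|X|^2+C|X||Z|+|Z|^2,\qquad \frac Pk\le\frac C\omega,\qquad\frac{C_2}{a_2}-\frac m{a_1}\ge\frac{C_2-1}{a_1}\ge c.$$

Thus (3.5) and Young's inequality give $c\tau\omega\le C/(s\chi^2)+C/\omega$ at this point. Distinguishing the cases $\omega\le1$ and $\omega>1$, we infer that $\tau\chi^2\omega k^s\le C/s$ everywhere. At a given point we choose $s=1/\ell$ and obtain $\tau\chi^2\omega\le C\ell$.

It remains to observe that $\ell\ge4$ and that (3.3b) implies

$$u\cdot\nabla v-\operatorname{div}(a_1\nabla v)+(\ell-1)a_1|\nabla v|^2=\frac{\tau(\omega k-\tilde P)}{k\ell}\le\frac{\tau\omega}\ell.\qquad\square$$

## 6. Existence result for the truncated problem

**Theorem 6.1 (Existence for $(\mathrm P_{n,1})$).** *For every $n\ge1$, the problem $(\mathrm P_{n,1})$ has a solution.*

*Proof.* In this proof, the constants may depend on $n$. Let $\mathcal X$ be the Banach space of triples $(u,\log k,\log\varepsilon)\in C^{1,1/2}(\overline\Omega)$ such that $\operatorname{div}u=0$ and $u|_{\partial\Omega}=0$.

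Given an element of $\mathcal X$ and $\tau\in[0,1]$, we freeze in (3.3) the quantities $b,a_1,a_2,\omega,P,\tilde P$, the right-hand side of (3.3a) and the transporting velocity. This leaves three uniquely solvable linear problems. The new functions $k$ and $\varepsilon$ are positive by the strong maximum principle. By Schauder theory [ADN64, GiT01], we obtain a continuous compact mapping $\mathcal T:\mathcal X\times[0,1]\to\mathcal X$ with $\mathcal T(\cdot,0)=0$. Its fixed points are smooth and solve $(\mathrm P_{n,\tau})$. By the Leray–Schauder theorem [GiT01, Theorem 11.6], it suffices to bound them in $\mathcal X$.

Since $\tilde P\le n$, Stampacchia's truncation method gives $k\le C$. Hence $\mathcal P+\|\varepsilon\|_1\le C$. Proposition 5.2(ii) and Lemma 5.3 bound $u$ and $\nabla u$ on compact subsets of $\Omega$. Near $\partial\Omega$ we have $b=\nu$, and the usual boundary regularity for the stationary Navier–Stokes equations gives the same bounds there.

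We now apply Lemma 5.4 with $\chi=1$. By the maximum principle, (5.4) gives $v\le C$, that is, $k\ge c$. Proposition 4.3 yields $\varepsilon\ge c$. Since the source of (3.3c) is bounded, we also have $\varepsilon\le C$.

Thus (3.3b) and (3.3c) are uniformly elliptic, with bounded drifts and right-hand sides. The global De Giorgi and Schauder estimates give the required bound in $\mathcal X$. $\square$

## 7. Existence result for the k–ε model

To let $n\to\infty$, we must bound $\mathcal P$. We use the following weighted estimate [BBS16]. If $w$ belongs to the Muckenhoupt class $A_2(\mathbb R^3)$ and

$$-\nu\Delta u+\nabla p=\operatorname{div}\mathbb F,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,$$

then

$$\int w|\nabla u|^2\le C\int w|\mathbb F|^2,\tag{7.1}$$

where $C$ depends only on $\nu$, $\Omega$ and $[w]_{A_2}:=\sup_B\langle w\rangle_B\langle w^{-1}\rangle_B$.

**Lemma 7.1.** *Let $0<\theta<1$. Let $U\in C^2(\overline\Omega)$ satisfy $-\Delta U\ge0$ in $\Omega$ and $U=0$ on $\partial\Omega$. Then (7.1) holds for $w=1+U^\theta$, with $C$ independent of $U$.*

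*Proof.* We may assume that $U\ne0$. By the two-sided estimate of [Zha86], the Green function of $\Omega$ is comparable to $d(x)\Gamma(x,y)$, where

$$\Gamma(x,y):=\frac{d(y)}{|x-y|\,(|x-y|+d(y))^2}.$$

Hence $U$ is comparable in $\Omega$ to $dH$, where $H(x):=\int\Gamma(x,y)(-\Delta U(y))\,dy$ is defined on all of $\mathbb R^3$.

Let $B=B_r(x_0)$ and $\rho:=r+d(x_0)$. We claim that

$$\langle d\,\Gamma(\cdot,y)\rangle_B\le C\rho\inf_B\Gamma(\cdot,y).$$

If $|y-x_0|\ge2r$, the values of $\Gamma(\cdot,y)$ on $B$ are comparable to one another, and $d\le\rho$ on $B$. If $|y-x_0|<2r$, the inequality $d(x)\le|x-y|+d(y)$ bounds the left-hand side by $Cd(y)/(r(r+d(y)))$. In this case $\rho$ is comparable to $r+d(y)$, so $\rho\inf_B\Gamma(\cdot,y)$ is comparable to the same quantity. This proves the claim.

By Jensen's inequality, $\langle(dH)^\theta\rangle_B\le C(\rho\inf_BH)^\theta$. Since $\theta<1$, we also have $\langle d^{-\theta}\rangle_B\le C\rho^{-\theta}$. Therefore $(dH)^\theta$ has a bounded $A_2$ constant, and so does $1+(dH)^\theta$. $\square$

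**Proposition 7.2 (Global weighted estimate).** *Every solution of $(\mathrm P_{n,1})$ satisfies*

$$\int\big(k^{21/20}|\nabla u|^2+a_1|\nabla k|^2\big)\le C,\tag{7.2}$$

$$\int|\phi|^{21/22}|\nabla u|^2\le C\|\nabla\phi\|_2^{21/22}\qquad\text{for all }\phi\in H^1_0(\Omega),\tag{7.3}$$

$$\int_{\{\varepsilon<M\}}a_2|\nabla\varepsilon|^2\le CM\qquad\text{for all }M\ge1.\tag{7.4}$$

*Proof.* Define

$$\mathcal D:=\int W^2\Big(|X|^2+|Y|^2+\frac P{k\mu}\Big).$$

Since $W\le Ck^{2.7}$, we have $\|W\|_1\le C$, and hence $\|W\|_6^2\le C(1+\mathcal D)$. We also note that $W\omega=C_\mu k^{7/4}W^{1/2}$ and $\|k^{7/4}\|_{4/3}\le C$.

*Step 1: estimate of $k$.* Suppose that $k\ge1$. Where $\nu_T\le k^{-1/5}$, we have $k^{6/5}P\le2k|\nabla u|^2$. Elsewhere, $W^2/(k\mu)=k^2\nu_T^4/\mu\ge ck^{6/5}$. This bounds $\int k^{6/5}P$. We then test (3.3b) with $k-k_b$ and with $(k-K_0)_+^{6/5}$, and use (4.1). With $\phi_0:=(k-K_0)_+^{11/10}$, we find

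$$\int\big(k^{6/5}P+a_1|\nabla k|^2+|\nabla\phi_0|^2\big)\le C(1+\mathcal P+\mathcal D).\tag{7.5}$$

*Step 2: estimate of $\mathcal D$.* The boundary values of $W$, $a_1$ and $a_2$ are determined by the data. We can therefore fix positive functions $\rho_1,\rho_2\in C^\infty(\overline\Omega)$, depending only on the data, such that

$$\rho_2W^2\partial_{\mathrm n}z=\rho_1a_1\partial_{\mathrm n}k-a_2\partial_{\mathrm n}\varepsilon\qquad\text{on }\partial\Omega.$$

Integrating (3.3c) gives $-\int_{\partial\Omega}a_2\partial_{\mathrm n}\varepsilon\le C\mathcal P$. Multiplying (3.3b) by $\rho_1$ and using (7.5) gives

$$\int_{\partial\Omega}\rho_1a_1\partial_{\mathrm n}k=\int\big(a_1\nabla k\cdot\nabla\rho_1+\rho_1(u\cdot\nabla k-\tilde P+\varepsilon)\big)\le C(1+\mathcal P+\mathcal D^{1/2}).$$

We multiply (4.3), with $V=W^2$, by $\rho_2$ and integrate. After Young's inequality, we get

$$\mathcal D\le C(1+\mathcal P)+C\int W^2(1+|u|^2+\omega).$$

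The last integral is at most

$$C\big(\|W\|_3^2+\|W\|_6^{3/2}\big)\le C\big(\|W\|_6^{8/5}+\|W\|_6^{3/2}\big)\le C(1+\mathcal D)^{4/5}.$$

Consequently,

$$\mathcal D\le C(1+\mathcal P).\tag{7.6}$$

*Step 3: estimate of $\nabla u$.* Let $S:=WP/(k\mu)$. Since $S\le Ck^{11/10}P$, we have $\|S\|_1\le C(1+\mathcal P)$. For $0\le\psi\in H^1_0(\Omega)$, inequality (4.3) with $V=W$ gives

$$\int\psi S\le C\int\big(W|\nabla z||\nabla\psi|+\psi W|u|^2+\psi k^{7/4}W^{1/2}\big)\le C(1+\mathcal P)^{1/2}\|\nabla\psi\|_2.\tag{7.7}$$

If $u=0$, then $\mathcal P=0$ and (7.2)–(7.3) already follow. Otherwise, let $U>0$ solve $-\Delta U=|\nabla u|^2$ with $U|_{\partial\Omega}=0$, and put

$$\theta:=\tfrac{21}{23},\qquad\psi:=U^{(1+\theta)/2},\qquad \mathcal I:=\int U^\theta|\nabla u|^2=\frac{4\theta}{(1+\theta)^2}\|\nabla\psi\|_2^2.$$

We write $f$ as the divergence of a bounded tensor and move the eddy stress to the right-hand side of (3.3a). Lemma 7.1 yields

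$$\int(1+U^\theta)|\nabla u|^2\le C\int(1+U^\theta)\big(\eta_n^2\nu_T^2|\mathrm e(u)|^2+|u|^4+1\big).$$

For every $s>0$, both $k$ and $\nu_T/\mu$ are bounded below on $\{\nu_T^2>s\}$, by Proposition 4.3. Hence

$$\eta_n^2\nu_T^2|\mathrm e(u)|^2\le s|\nabla u|^2+C_sS.$$

We choose $s$ small and absorb the first term. Since $1+U^\theta\le2+\psi$, estimate (7.7) gives

$$\mathcal I\le C(1+\mathcal P)+C(1+\mathcal P)^{1/2}\mathcal I^{1/2},$$

and thus $\mathcal I\le C(1+\mathcal P)$.

*Step 4: closing the estimate.* For $\phi\in H^1_0(\Omega)$, Picone's inequality reads $\int\phi^2(-\Delta U)/U\le\|\nabla\phi\|_2^2$. By Hölder's inequality,

$$\int|\phi|^{21/22}|\nabla u|^2\le\mathcal I^{23/44}\Big(\int\frac{\phi^2}U|\nabla u|^2\Big)^{21/44}\le\mathcal I^{23/44}\|\nabla\phi\|_2^{21/22}.$$

We take $\phi=\phi_0$ and use (7.5) and (7.6). This gives

$$\int k^{21/20}|\nabla u|^2\le C(1+\mathcal P)\le C+C\Big(\int k^{21/20}|\nabla u|^2\Big)^{20/21}.$$

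Hence $\mathcal P$, $\mathcal D$ and $\mathcal I$ are bounded, which proves (7.2) and (7.3).

*Step 5: estimate of $\varepsilon$.* In view of (4.1), it remains to treat the set $\{\varepsilon<K_0\}$. Let $k_0:=\min k_b$. On the part of this set where $k\ge k_0/2$, we have $a_2|\nabla\varepsilon|^2\le CW^2|Y|^2$.

For the remaining part, take a Lipschitz function $\xi$ with $\xi(k)=0$ for $k\le k_0/2$ and $\xi(k)=K_0$ for $k\ge k_0$. We test (3.3c) with $T:=\min((\varepsilon-\xi(k))_+,K_0)$, which vanishes on $\partial\Omega$. The convective term reduces to $\int T\,u\cdot\nabla\xi(k)$. By (7.2),

$$\int_{\{0<\varepsilon-\xi(k)<K_0\}}a_2|\nabla\varepsilon|^2\le C.$$

This set contains $\{k<k_0/2,\ \varepsilon<K_0\}$, so (7.4) follows. $\square$

We now pass to the limit. Let $(u_n,p_n,k_n,\varepsilon_n)$ solve $(\mathrm P_{n,1})$, with $p_n$ of zero mean. By Proposition 7.2 and (4.2), $u_n$ and $k_n$ are bounded in $H^1(\Omega)$, and $\varepsilon_n$ is bounded in $W^{1,q}(\Omega)$ for all $q<3/2$. The eddy viscosities are bounded in $L^{10}(\Omega)$.

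Summing (7.4) over dyadic levels bounds $\int a_2|\nabla\varepsilon_n|^2(1+\varepsilon_n)^{-1-s}$ for every $s>0$. Hölder's inequality then shows that the three diffusive fluxes are bounded in $L^{4/3}(\Omega)$, and hence so is $p_n$. We extract a subsequence that converges weakly in these spaces to some $(u,p,k,\varepsilon)$. The limit satisfies (3.2). We may also assume that $(|\nabla u_n|^2+b_n|\mathrm e(u_n)|^2)\,dx$ converges weakly to a finite measure $\mathfrak m$.

Let $\mathcal R$ be the open set of points $x_0\in\Omega$ for which there are a ball $B\Subset\Omega$ centred at $x_0$ and constants $M,\beta>0$ such that $E_n(x,r)\le Mr^\beta$ for all $B_r(x)\subset B$ and all large $n$. Set $\Sigma:=\Omega\setminus\mathcal R$. Since $\Phi_n\le Ck_n^{8/5}$ and $k_n\to k$ in $L^2(\Omega)$, Proposition 5.2(i) shows that $x_0\in\mathcal R$ whenever

$$\lim_{r\to0}\frac{\mathfrak m(B_r(x_0))}r=0\qquad\text{and}\qquad\limsup_{r\to0}\langle k^{8/5}\rangle_{B_r(x_0)}<\infty.$$

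The first condition fails only on a set of $\sigma$-finite one-dimensional Hausdorff measure, and such a set has zero capacity. Since $k\in H^1(\Omega)$, the second also fails only on a set of zero capacity (see [EvG92, Sections 4.7 and 4.8]). Thus $\Sigma$ has zero capacity. In particular, its Hausdorff dimension is at most one and $\mathcal R$ is connected.

Next we prove positivity. By Lemma 5.3, $k_n\to k$ locally uniformly in $\mathcal R$. Let $x_0\in\mathcal R$. On a small ball $B_{4r}(x_0)$, the functions $v_n$ of Lemma 5.4 satisfy (5.4) with bounded coefficients and bounded right-hand side. Testing with the square of a cut-off function bounds $\nabla v_n$ in $L^2(B_{2r})$.

If $k$ is not identically zero on $B_{2r}$, then $v_n$ is bounded on a fixed open subset of $B_{2r}$. By Poincaré's inequality, it is bounded in $L^2(B_{2r})$. The estimate for (5.3) then gives $v_n\le C$ on $B_r$, so $k(x_0)>0$. It follows that the zero set of $k$ is both open and closed in $\mathcal R$. Since the trace of $k$ is positive, this set is empty.

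By Proposition 4.3, both $k_n$ and $\varepsilon_n$ are now locally bounded away from zero in $\mathcal R$, and they are locally bounded by the proof of Lemma 5.3. The De Giorgi and Schauder estimates give convergence in $C^\infty_{\rm loc}(\mathcal R)$. Hence (1.1) holds classically in $\mathcal R$, and the fluxes converge in $L^1(\Omega)$ to their expected limits.

It remains to show that the sources and sinks do not concentrate on $\Sigma$. Fix $\varphi\in C_c^\infty(\Omega;[0,1])$. There are functions $\psi\in C_c^\infty(\Omega;[0,1])$, equal to $1$ near $\Sigma\cap\operatorname{supp}\varphi$, with $\|\nabla\psi\|_2$ arbitrarily small. By (7.2), (7.3) and Hölder's inequality,

$$\int\psi(1+k_n)|\nabla u_n|^2\le C\|\nabla\psi\|_2^{1/22}.\tag{7.8}$$

Since $\varphi(1-\psi)$ has compact support in $\mathcal R$, the sequence $(1+k_n)|\nabla u_n|^2$ converges in $L^1_{\rm loc}(\Omega)$. Up to a constant, it dominates both production terms, so these converge as well. This proves (1.1a) and (1.1b).

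For the sink in (1.1c), let $h_M(s):=\min(1,(2-s/M)_+)$. We test (3.3c) with $\varphi(1-h_M(\varepsilon_n))$ and obtain

$$\frac1M\int_{\{M<\varepsilon_n<2M\}}\varphi\,a_2|\nabla\varepsilon_n|^2+C_2\int\varphi\,(1-h_M(\varepsilon_n))\frac{\varepsilon_n^2}{k_n}\le o_M,$$

where

$$o_M:=C\sup_n\int_{\{\varepsilon_n>M\}\cap\operatorname{supp}\varphi}\big(k_n|\nabla u_n|^2+a_2|\nabla\varepsilon_n|+|u_n|\varepsilon_n\big).$$

By uniform integrability, $o_M\to0$ as $M\to\infty$.

Next we test (3.3c) with $\varphi\psi\,h_M(\varepsilon_n)h_K(k_n)$. On the support of this function, $a_2\le C_K$. Using (7.2), (7.4) and (7.8), we find

$$C_2\int\varphi\psi\,h_M(\varepsilon_n)h_K(k_n)\frac{\varepsilon_n^2}{k_n}\le o_M+\frac{C\sqrt M}K+C\|\nabla\psi\|_2^{1/22}+C_{M,K}\|\nabla\psi\|_2.$$

Finally, $h_M(\varepsilon_n)(1-h_K(k_n))\varepsilon_n^2/k_n\le4M^2/K$. By choosing $M$, then $K$, then $\psi$, we can make $\sup_n\int\varphi\psi\,\varepsilon_n^2/k_n$ arbitrarily small. Therefore $\varepsilon_n^2/k_n\to\varepsilon^2/k$ in $L^1_{\rm loc}(\Omega)$, and (1.1c) holds. We have proved the following theorem.

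**Theorem 7.3 (Existence result).** *Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain. Let $\nu,C_\mu,\sigma_k>0$, and assume (2.1) and (3.1). Then the problem (1.1), (3.2) has a weak solution such that*

$$u\in H^1_0(\Omega),\qquad k\in H^1(\Omega),\qquad\varepsilon\in W^{1,q}(\Omega)\ \text{ for all }q<\tfrac32,$$

$$k^{21/20}|\nabla u|^2\in L^1(\Omega),\qquad\varepsilon^2/k\in L^1_{\rm loc}(\Omega),\qquad\nu_T\le Ck^{3/5}.$$

*Moreover, there is a relatively closed set $\Sigma\subset\Omega$ of zero Newtonian capacity, and hence of Hausdorff dimension at most one, such that in $\Omega\setminus\Sigma$ the solution is of class $C^\infty$ and $k,\varepsilon>0$. In particular, these conclusions hold for the standard constants, with no restriction on the size of the data.*

**Remark 7.4.** If $C_1\ge2$, the production term in (3.5) is nonnegative for $m=2$. Then (4.5) holds without the term containing $\tilde P$, the proof of Proposition 5.2(ii) is uniform for large $n$, and $\Sigma$ is empty. For the standard value $C_1=1.44$, we do not know whether $\Sigma$ is empty. The theorem makes no assertion about uniqueness or about the time-dependent problem.
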